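\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Note}[Theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\hl{\hat l_2}
\def\HS{\mathrm{HS}}

\begin{document}
\title[Sharp eigenvalue estimates]{Sharp global estimates for the eigenvalues of the Sturm--Liouville operator with potentials from Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(\sigma)$ be the sequence of regularized Dirichlet and Dirichlet--Neumann eigenvalues of the operator $-y''+\sigma'y$, where $\sigma\in W_2^\theta[0,\pi]$. Savchuk and Shkalikov proved that the nonlinear part $\Phi$ of $F$ is bounded on balls as a map into a space $\hl^{\,\tau}$ with $\tau=\min(2\theta,\theta+1)$. We find the exact order of this bound on the ball of radius $R$, for all $\theta\ge0$ and all $R>0$. For complex potentials it is $R^2$ if $\theta<1/2$, $R^2\ln(e+R)$ if $\theta=1/2$, and $R^2(1+R)^{\tau-1}$ if $\theta>1/2$. For real potentials it is $R^2(1+R)^{\max(0,\tau-3/2)}$. We also show that $\tau$ cannot be increased and that $\Phi$ is not compact when $\theta=0$.
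\end{abstract}
\maketitle

\section{Introduction. Statement of the main theorem}

In this paper we determine how the remainder in the eigenvalue asymptotics of the operator
$$Ly=-y''+q(x)y,\qquad x\in[0,\pi],\qquad q=\sigma',\quad\sigma\in W_2^\theta,$$
depends on the size of the potential. The remainder is known to be bounded on each ball of $W_2^\theta$. We obtain estimates that hold on the whole space and are sharp in both the smoothness index and the growth in the norm.

Following \cite{SS1}, for a complex function $\sigma\in L_2$ put $y^{[1]}=y'-\sigma y$ and $Ly=-(y^{[1]})'-\sigma y^{[1]}-\sigma^2y$. The operators $L_D$ and $L_{DN}$ correspond to the conditions $y(0)=y(\pi)=0$ and $y(0)=y^{[1]}(\pi)=0$. We treat them together, using the index set $\Lambda=\mathbb N$ for $L_D$ and $\Lambda=\mathbb N-1/2$ for $L_{DN}$. The eigenvalues $\la_n$, $n\in\Lambda$, are counted with algebraic multiplicity and numbered so that $\Re\la_n$ is nondecreasing. Ties may be broken arbitrarily. Let $\rho_n=\sqrt{\la_n}$, $\arg\rho_n\in(-\pi/2,\pi/2]$, and put
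$$s_{2n}=\rho_n-n,\qquad F(\sigma)=\{s_k\}_1^\infty,$$
$$T\sigma=\{b_k\}_1^\infty,\quad b_k=\frac2\pi\int_0^\pi\sigma(x)\sin kx\,dx,\qquad \Phi(\sigma)=F(\sigma)+\tfrac12T\sigma .$$

Let $l_2^\tau$ be the space with norm $|x|_\tau=(\sum k^{2\tau}|x_k|^2)^{1/2}$. Let $\hl^{\,\tau}=T(W_2^\tau)$, with norm $\|Tf\|_\tau=\|f\|_\tau$. These spaces form an interpolation scale, and $\|x\|_\tau\le C|x|_\tau$. Put $e^{2j-1}=\{k^{1-2j}\}$ and $e^{2j}=\{(-1)^kk^{1-2j}\}$.

\smallskip
{\bf Proposition} \cite{SS3}. {\it If $m\ge0$ is an integer, $\tau\ge0$ and $2m-3/2<\tau<2m+1/2$, then $\hl^{\,\tau}=l_2^\tau\oplus\operatorname{span}\{e^j\}_1^{2m}$, with equivalent norms.}
\smallskip

Thus $\hl^{\,\tau}$ is the space of \cite{SS}. At the remaining values $\tau=1/2,5/2,\dots$ we keep $T(W_2^\tau)$ as the definition. From now on
$$\tau=\min(2\theta,\theta+1).$$
Our starting point is the following result of Savchuk and Shkalikov.

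\smallskip
{\bf Theorem A} \cite{SS}. {\it If $\theta>0$ and $\|\sigma\|_\theta\le R$, then $\|\Phi(\sigma)\|_\tau\le C(R)\|\sigma\|_\theta$.}
\smallskip

We shall use it only for integer $\theta$ and small $R$. Put
$$M_\theta(R)=\sup\{\|\Phi(\sigma)\|_\tau:\ \|\sigma\|_\theta\le R\},$$
and let $M_\theta^{\rm re}(R)$ be the same supremum over real $\sigma$. The constants $C,c>0$, and those implied by $\asymp$, depend only on $\theta$ unless stated otherwise.

\smallskip
{\bf Main Theorem.} {\it Let $\theta\ge0$.

{\rm(a)} For all $R>0$,
$$M_\theta(R)\asymp\begin{cases}R^2,&0\le\theta<1/2,\\ R^2\ln(e+R),&\theta=1/2,\\ R^2(1+R)^{\tau-1},&\theta>1/2.\end{cases}$$

{\rm(b)} For all $R>0$,
$$M_\theta^{\rm re}(R)\asymp R^2(1+R)^{\max(0,\,\tau-3/2)}.$$

{\rm(c)} If $\tau'>\tau$, then $\Phi$ does not map any ball $\|\sigma\|_\theta\le R$ to a bounded subset of $\hl^{\,\tau'}$. If $\theta=0$, the image of such a ball is not precompact in $l_2$.}
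\smallskip

The best constant $C(R)$ in Theorem A is therefore of order $M_\theta(R)/R$. In particular, {\it the estimate $\|\Phi(\sigma)\|_\tau\le C\|\sigma\|_\theta^2$ holds for all complex $\sigma$ if and only if $\theta<1/2$, and for all real $\sigma$ if and only if $\theta\le3/4$.} The case $\theta=0$ is included in the statement in \cite{SS} but is not treated there. We see that the estimate survives at $\theta=0$, while compactness of $\Phi$ does not.

For integer $\theta$, the inclusion $\Phi(\sigma)\in\hl^{\,\tau}$ goes back to Marchenko \cite{Ma}. For $\theta\le1$, related asymptotics were obtained by Kappeler and M\"ohr \cite{KM}, Savchuk and Shkalikov \cite{SS2}, and Hryniv and Mykytyuk \cite{HM}; see also \cite{GR}. Bounds on balls were applied to the stability of inverse problems in \cite{SS4,H}. None of these papers determines the dependence on $R$. Polynomial estimates for a different object, the Birkhoff map of the periodic KdV equation, are given in \cite{Mo}.

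We use the Fourier method of \cite{KM,DM}, the modified Pr\"ufer angle of \cite{SS2}, and multilinear interpolation as in \cite{HM}. The main difficulty comes from the eigenvalues that perturbation theory does not reach. We estimate them in groups, by applying a matrix inequality of Kahan \cite{Ka} to suitable functions of the operator.

The sharpness statements concern the pair of spectra, numbered as above. Some of our extremal examples have large $|\sigma(\pi)|$. We do not claim that the growth rates remain sharp for the Dirichlet spectrum alone or on the subspace $\sigma(\pi)=0$.

In Sections 2--4 we prove the upper bounds, and there $R=\|\sigma\|_\theta>0$.

\section{The case $0\le\theta<1/2$}

\begin{Theorem}\label{t2}
If $0\le\theta<1/2$, then $|\Phi(\sigma)|_{2\theta}\le C\|\sigma\|_\theta^2$ for all $\sigma\in W_2^\theta$.
\end{Theorem}

The proof uses five lemmas. The first four will be needed again, so we prove them for $0\le\theta<1$.

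The operator $L$ is associated with the sectorial form $\int y'\bar z'-\int\sigma(y\bar z)'$; see \cite{HM}. In the basis $\sqrt{2/\pi}\sin nx$, $n\in\Lambda$, we have $L=L_0+V$, where $L_0=\operatorname{diag}(n^2)$ and
\begin{equation}\label{V}
V_{nm}=\tfrac12(d_{|n-m|}-d_{n+m}),\qquad d_0=0,\quad d_j=jb_j .
\end{equation}
In particular, $V_{nn}=-nb_{2n}$. Put $B(\la)=(L_0-\la)^{-1/2}V(L_0-\la)^{-1/2}$. If $\|B(\la)\|<1$, then $\la$ is not an eigenvalue, and
\begin{equation}\label{res}
(L-\la)^{-1}=(L_0-\la)^{-1/2}(1+B(\la))^{-1}(L_0-\la)^{-1/2}.
\end{equation}

Define
$$h(t)=\begin{cases}Rt^{1/2-\theta},&\theta<1/2,\\ R\ln^{1/2}(e+t),&\theta=1/2,\\ R,&\theta>1/2.\end{cases}$$
The function $h(t)^2/t$ is nonincreasing.

Let $1/2\le\theta<1$. Then $\sigma=\sum\gamma_j\cos jx$ with $\sum(1+j)^{2\theta}|\gamma_j|^2\asymp R^2$. For $N=1,2,4,\dots$ write $\sigma=u+v$, where $u=\sum_{j<N}\gamma_j\cos jx$. Put $r_N=\|v\|_0+N^{-1}\|u\|_1$ and $H_N=\max|u|$. Changing the order of summation and using Cauchy's inequality, we get
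\begin{equation}\label{split}
\sum_NN^{2\theta}r_N^2\le CR^2,\qquad H_N\le C\min(h(N),Nr_N).
\end{equation}
For $N\le j<2N$, integrate by parts in the sine coefficient of $u$. This gives
\begin{equation}\label{a}
|b_j|\le a_j+Ch(j)/j,\qquad |a|_\theta\le CR.
\end{equation}
For $\theta<1/2$, the Proposition gives \eqref{a} with $a_j=|b_j|$ and without the second term.

Fix $\eps=1/8$; any smaller positive number would also do. For $\nu\ge0$ and $\eta\ge1$ put $Z=\nu+\eta$, $\delta=\eta(2\nu+\eta)$ and $\Gamma=\Gamma'+\Gamma''$, where
$$\Gamma'(\nu,\eta)=\eta^{-\eps}\sum_{\nu\le j\le4\nu}\frac{a_j^2}{(\eta+|j-2\nu|)^{1-\eps}},\qquad \Gamma''(\nu,\eta)=\eta^{-\eps}\frac{h(Z)^2}{Z^{2-\eps}}.$$
The function $\eta^\eps\Gamma(\nu,\eta)$ decreases in $\eta$. Young's inequality gives
\begin{equation}\label{Y}
\sum_n n^{4\theta}\Gamma'(n,1)^2\le CR^4 .
\end{equation}

\begin{Lemma}\label{lHS}
The Hilbert--Schmidt norm satisfies $\|B(\nu^2\pm i\delta)\|_\HS^2\le C\Gamma(\nu,\eta)$.
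\end{Lemma}
\begin{proof}
We have $|n^2-\nu^2\mp i\delta|\asymp w_n:=(|n-\nu|+\eta)(|n+\nu|+\eta)$. By \eqref{V},
$$\|B\|_\HS^2\le C\sum_{j\ge1}j^2|b_j|^2\Sigma_j,\qquad\Sigma_j=\sum_{n\in\Lambda+\mathbb Z}(w_nw_{n-j})^{-1}.$$
We use the inequalities $w_n^{-1}\le Z^{-1}\sum_\pm(|n\pm\nu|+\eta)^{-1}$ and
$$\sum_n\frac1{(|n-\alpha|+\eta)(|n-\beta|+\eta)}\le C\frac{\ln(2+|\alpha-\beta|/\eta)}{\eta+|\alpha-\beta|}\le\frac{C\eta^{-\eps}}{(\eta+|\alpha-\beta|)^{1-\eps}}.$$
For $j\le4Z$ they give
$$\eta^\eps\Sigma_j\le CZ^{-2}\bigl[j^{\eps-1}+(\eta+|j-2\nu|)^{\eps-1}\bigr].$$
If $j\notin[\nu,4\nu]$, the second term in brackets is at most $Z^{\eps-1}$. For $j>4Z$, one of $w_n$, $w_{n-j}$ exceeds $cj^2$, so $\eta^\eps\Sigma_j\le Cj^{-2}Z^{\eps-1}$. Hence
$$\eta^\eps\|B\|_\HS^2\le C\sum_{\nu\le j\le4\nu}\frac{(j/Z)^2|b_j|^2}{(\eta+|j-2\nu|)^{1-\eps}}+CZ^{\eps-1}\sum_j|b_j|^2\min(1,j/Z)^{1+\eps}.$$
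By \eqref{a}, the first sum is at most $C\eta^\eps\Gamma$ and the second is at most $Ch(Z)^2/Z$.
\end{proof}

Kahan's inequality \cite{Ka} reads as follows. {\it Let $A_0$ be a Hermitian matrix and $A$ any matrix of the same size. If their eigenvalues $\alpha_j$ and $z_j$ are arranged by nondecreasing real parts, then}
$$\sum|z_j-\alpha_j|^2\le2\|A-A_0\|_\HS^2.$$

We apply it to the compressions of $L$ to the first $M$ basis vectors, with constants independent of $M$. The compressions of $B(\la)$ converge in norm, so by \eqref{res} the resolvents converge in norm. The numerical ranges lie in a fixed sector. Therefore the eigenvalues converge, with multiplicities. The inequalities \eqref{k1} and \eqref{k2} below do not depend on how ties are broken, and they pass to the limit by Fatou's lemma.

We also use the rearrangement inequality: for nondecreasing $\phi$, the sum $\sum|\phi(\Re\la_n)-\phi(n^2)|^2$ is smallest for our numbering.

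\begin{Lemma}\label{lloc}
There is $c_0>0$ such that $\Gamma(\nu,\eta)\le c_0$ implies
$$\sum_{\nu\le n\le\nu+\eta}\bigl(|\la_n-n^2|^2+n^2|\Phi_{2n}|^2\bigr)\le C\delta^2\,\Gamma(\nu,\eta).$$
\end{Lemma}
\begin{proof}
Write $\Gamma=\Gamma(\nu,\eta)$. Put $A=(L-\nu^2)/\delta$ and $A_0=(L_0-\nu^2)/\delta$, and denote their eigenvalues by $z_n$ and $\alpha_n$. Lemma \ref{lHS} and the monotonicity of $\eta^\eps\Gamma$ give
$$\|B(\nu^2\pm is\delta)\|_\HS\le C\Gamma^{1/2}s^{-\eps/4},\qquad s\ge1.$$
If $5|\Im z|\ge1+|\Re z|$, then $|\alpha-z|\ge c|\alpha-i|$ for all real $\alpha$. Thus for small $c_0$ all $z_n$ lie in $\Omega=\{5|\Im z|<1+|\Re z|\}$.

The function
$$f(z)=\arctan z=\frac12\int_1^\infty\Bigl(\frac1{z-is}+\frac1{z+is}\Bigr)ds$$
is univalent off the rays $\pm i[1,\infty)$, and these rays do not meet $\overline\Omega$. By \eqref{res},
$$\|f(A)-f(A_0)\|_\HS\le C\Gamma^{1/2}\int_1^\infty s^{-1-\eps/4}\,ds\le C\Gamma^{1/2}.$$
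Kahan's inequality yields a renumbering $z_n'$ of the $z_n$ with $\sum|f(z_n')-f(\alpha_n)|^2\le C\Gamma$.

Let $\phi(t)=\max(-3,\min(t,3))$. We claim that for $z\in\Omega$ and real $\alpha$
$$|\phi(\Re z)-\phi(\alpha)|+|\Im z|\,\mathbf 1_{|\Re z|<3}\le C|f(z)-f(\alpha)|.$$
If $|\Re z|\le3$ or $|\alpha|\le3$, one of the two points lies in a fixed compact subset of the domain of $f$. Then $|f(z)-f(\alpha)|\ge c\min(1,|z-\alpha|)$, which suffices. Otherwise either the left side vanishes, or $\Re z$ and $\alpha$ have opposite signs. In the latter case $|f(z)-f(\alpha)|\ge\arctan3$, because $\Re f(z)$ has the sign of $\Re z$. This proves the claim.

After rearrangement we obtain
\begin{equation}\label{k1}
\sum_n|\phi(\Re z_n)-\phi(\alpha_n)|^2+\sum_{|\Re z_n|<3}|\Im z_n|^2\le C\Gamma .
\end{equation}
For $\nu\le n\le\nu+\eta$ we have $0\le\alpha_n\le1$. If $c_0$ is small, \eqref{k1} forces $|\Re z_n|<2$ for these $n$, and the estimate for $\la_n-n^2$ follows. Finally, $n|\Phi_{2n}|\le|\la_n-n^2|+|V_{nn}|$, and the sum of $|V_{nn}|^2$ over these $n$ is at most $2\delta^2\|B(\nu^2+i\delta)\|_\HS^2$.
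\end{proof}

Let $S_k^{(p)}(\sigma)$ be the coefficient of $w^p$ in the Taylor series of $s_k(w\sigma)$ at $w=0$. It is a continuous homogeneous polynomial of degree $p$ in $\sigma$. The usual perturbation formulas give $S^{(1)}=-T/2$ and
\begin{equation}\label{S2}
S^{(2)}_{2n}=\frac1{2n}\sum_{m\ne n}\frac{V_{nm}^2}{n^2-m^2}-\frac{V_{nn}^2}{8n^3}.
\end{equation}

\begin{Lemma}\label{lgood}
If $c_0$ is small enough and $\Gamma(n,1)\le c_0$, then $|\la_n-n^2|<n/4$ and
$$|\Phi_{2n}|\le C\Gamma(n,1),\qquad|\Phi_{2n}-S^{(2)}_{2n}|\le C\Gamma(n,1)^{3/2}.$$
\end{Lemma}
\begin{proof}
On the circle $|\la-n^2|=n/4$ we have $|m^2-\la|\ge c(|m-n|+1)(m+n+1)$ for all $m\in\Lambda$. Hence $\|B(\la)\|\le C\Gamma(n,1)^{1/2}$ there. For $|w|\le c\,\Gamma(n,1)^{-1/2}$, the operator with potential $w\sigma$ therefore has exactly one eigenvalue inside the circle, and this eigenvalue is holomorphic in $w$. By Lemma \ref{lloc} it is $\la_n(w\sigma)$. Thus $|s_{2n}(w\sigma)|\le1/4$ on this disc, and Cauchy's estimates apply.
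\end{proof}

Call $n$ {\it regular} if $\Gamma(n,1)\le c_0$. Since $\Gamma(n,1)\le CR^2$, there is $R_0>0$ such that all $n$ are regular when $R<R_0$.

For $R\ge R_0$, let $K$ be the least of the numbers $1,2,4,\dots$ with $h(K)\le c_1K$, where $c_1$ is a small constant. Then
\begin{equation}\label{K}
K\asymp\begin{cases}R^{2/(1+2\theta)},&\theta<1/2,\\ R\ln^{1/2}(e+R),&\theta=1/2,\\ R,&\theta>1/2.\end{cases}
\end{equation}
We take $c_1$ so small that $\Gamma(0,\eta)\le c_0$ for $\eta\ge K$, and $\Gamma(n,\eta)\le c_0$ for $K\le n\le\eta\le2n$. This is possible because these quantities are at most $Ch(K)^2/K^2$.

\begin{Lemma}\label{lbad}
Let $R\ge R_0$. The sum of $n^{2\tau}|\Phi_{2n}|^2$ over the irregular $n\ge K$ is at most $C(R^4+K^{2\tau+2})$.
\end{Lemma}
\begin{proof}
Fix a power of two $N\ge K$. For irregular $n\in[N,2N)$, let $\eta(n)$ be the least power of two with $\Gamma(n,\eta(n))\le c_0$. Then $2\le\eta(n)\le2n$.

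For each $\eta$, cover the set $\{n:\eta(n)=\eta\}$ by intervals $[n,n+\eta]$ whose left endpoints form an $\eta$-separated subset $E_\eta$ of that set. By Lemma \ref{lloc}, each interval contributes at most $C\eta^2$ to $\sum|\Phi_{2m}|^2$.

Every $n\in E_\eta$ satisfies $\Gamma'(n,\eta/2)>c_0/2$ or $\Gamma''(n,\eta/2)>c_0/2$. Put $\beta_N=\sum_{N\le j\le8N}a_j^2$. By Minkowski's inequality,
$$\Bigl(\sum_{n\in E_\eta}\Gamma'(n,\eta/2)^{3/2}\Bigr)^{2/3}\le C\beta_N/\eta .$$
So the first alternative holds for at most $C(\beta_N/\eta)^{3/2}$ points, and only if $\eta\le C\beta_N$.

Next, $\Gamma''(n,\eta/2)\le C(N/\eta)^\eps K/N$. So the second alternative requires $\eta\le CN(K/N)^8$, and it holds for at most $CN/\eta$ points.

Summing over $\eta$, we find that the irregular $n\in[N,2N)$ contribute at most $C\beta_N^2+CN^2(K/N)^8$ to $\sum|\Phi_{2n}|^2$. Multiply by $N^{2\tau}=N^{4\theta}$ and sum over $N$, using \eqref{a} and $2\tau+2<8$.
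\end{proof}

\begin{Lemma}\label{llow}
If $\theta<1/2$ and $R\ge R_0$, then $\sum_{n\le K}|\Phi_{2n}|^2\le CK^2$.
\end{Lemma}
\begin{proof}
Put $D=L_0^{1/2}$, $E=(L_0+K^2)^{-1/2}$ and $X_{nm}=V_{nm}/(n+m)$, so that $V=DX+XD$. Let $G=DE$, $Y=XE$, $Y'=EX$ and $\xi=\|Y\|_\HS=\|Y'\|_\HS$. By \eqref{V},
\begin{align*}
\xi^2&\le C\sum_{j,m}\frac{j^2|b_j|^2}{\max(j,m)^2(m^2+K^2)}\\
&\le\frac CK\sum_j|b_j|^2\min(1,j/K)\le\frac{CR^2}{K^{1+2\theta}}\le Cc_1^2 .
\end{align*}
Since $X_{nn}=-b_{2n}/2$, this already gives $\sum_{n\le K}|b_{2n}|^2\le CK^2$.

The matrix $B=B(-K^2)=GY+Y'G$ has $\|B\|_\HS\le2\xi$. The matrix $L(L+K^2)^{-1}$ is similar to $(G^2+B)(1+B)^{-1}=PQ$, where
$$P=\begin{pmatrix}G+Y'&iY'\end{pmatrix},\qquad Q=\begin{pmatrix}G+Y\\ iY\end{pmatrix}(1+B)^{-1}.$$
Put $z_n=\la_n/K^2$, $\alpha_n=n^2/K^2$ and $t(z)=\sqrt{z/(z+1)}$, with $\Re t\ge0$. The matrix $\left(\begin{smallmatrix}0&P\\Q&0\end{smallmatrix}\right)$ of order $3M$ has the eigenvalues $\pm t(z_n)$ and $M$ additional zeros. It differs by at most $C\xi$, in Hilbert--Schmidt norm, from the Hermitian matrix obtained for $V=0$. Apply Kahan's inequality and keep the last $M$ terms. We get a renumbering with
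$$\sum|t(z_n')-t(\alpha_n)|^2\le C\xi^2.$$

Let $\psi(z)=\min(3,\sqrt{\max(\Re z,0)})$. We claim that for small $c_1$
$$|\psi(z_n')-\psi(\alpha_n)|+|\Im\sqrt{z_n'}|\,\mathbf 1_{\Re z_n'<9}\le C|t(z_n')-t(\alpha_n)|.$$
For $\alpha_n\le16$, this holds because $t/\sqrt{1-t^2}$, which is a square root of $z$, is Lipschitz near $[0,t(16)]$. For $\alpha_n>16$ we have $|z_n'+1|=|1-t(z_n')^2|^{-1}\ge16$. Moreover, $|\arg(z_n'+1)|\le\pi/4$, since $L+K^2=E^{-1}(1+B)E^{-1}$. Hence $\Re z_n'>9$, and the left side vanishes.

After rearrangement,
\begin{equation}\label{k2}
\sum_n|\psi(z_n)-\psi(\alpha_n)|^2+\sum_{\Re z_n<9}|\Im\sqrt{z_n}|^2\le C\xi^2 .
\end{equation}
For $n\le K$ this forces $\psi(z_n)<2$, and then
$$|s_{2n}|/K\le|\psi(z_n)-\psi(\alpha_n)|+2|\Im\sqrt{z_n}|.$$
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We have $\Gamma''(n,1)\le CR^2n^{\eps-1-2\theta}$. By \eqref{Y} and Lemma \ref{lgood}, the regular indices contribute at most $CR^4$ to $|\Phi|_{2\theta}^2$. Irregular indices occur only if $R\ge R_0$. By Lemmas \ref{lbad} and \ref{llow} they contribute at most $C(R^4+K^{4\theta+2})$, which is at most $CR^4$ by \eqref{K}.
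\end{proof}

\begin{Note}\rm
Let $0\le\theta<1/2$ and $1<p<2$. Take $\eps<\min(1/8,1-1/p)$. Then the $l_p$-norm of $\{n^{2\theta}\Gamma(n,1)\}$ is at most $C_pR^2$, so there are at most $C_pR^{2p}$ irregular indices. Use Lemma \ref{lgood} for the regular indices, and H\"older's inequality with Theorem \ref{t2} for the others. This gives
$$\|\{k^{2\theta}\Phi_k\}\|_{l_p}\le C_pR^2(1+R)^{2-p}.$$
A uniform estimate of this kind is announced without proof at the end of \cite[\S2]{SS}.
\end{Note}

\section{The case $1/2\le\theta<1$}

\begin{Theorem}\label{t3}
Let $1/2\le\theta<1$. If $R<R_0$, then $|\Phi(\sigma)|_\tau\le CR^2$. If $R\ge R_0$, then $|\Phi(\sigma)|_\tau\le C(R^2+K^{\tau+1})$, and for real $\sigma$ we have $|\Phi(\sigma)|_\tau\le C(R^2+K^{\tau+1/2})$.
\end{Theorem}

By \eqref{K}, these are the upper bounds in (a) and (b).

We begin with real $\sigma$. The eigenvalues depend continuously on $\sigma\in L_2$, so by Fatou's lemma we may assume that $\sigma$ is smooth. Let $\sigma=u+v$ and $\rho>0$, and let $y$ solve $Ly=\rho^2y$ with $y(0)=0$, $y'(0)=1$. Write $\rho y=A\sin\varphi$ and $y'-vy=A\cos\varphi$. Then
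\begin{equation}\label{pr}
\varphi'=\rho+v\sin2\varphi+\rho^{-1}(v^2-u')\sin^2\varphi,\qquad\varphi(0)=0 .
\end{equation}
Put $\Theta(\rho)=\varphi(\pi)+\iota\arctan(u(\pi)/\rho)$, where $\iota=0$ for $L_D$ and $\iota=1$ for $L_{DN}$. By Sturm's oscillation theorem, $\Theta(\rho)-\pi n$ has the same sign as $\rho^2-\la_n$. Consequently,
\begin{equation}\label{betw}
\pi|\rho-n|\le|\Theta(\rho)-\pi\rho|\quad\text{for $\rho$ between $n$ and $\Re\rho_n$.}
\end{equation}
Directly from \eqref{pr},
\begin{equation}\label{crude}
|\Theta(\rho)-\pi\rho|\le C\bigl(\|v\|_0+\rho^{-1}(\|v\|_0^2+\|u\|_1)\bigr).
\end{equation}

\begin{Lemma}\label{lre}
Let $\sigma$ be real, $N=1,2,4,\dots$, $r=r_N$, $H=H_N$ and $\omega=\min(H/N,(H/N)^3)$. Then
$$\sum_{N/2\le n<N}|\Re\Phi_{2n}|^2\le C(r^4+N\omega^2).$$
\end{Lemma}
\begin{proof}
We use the splitting from \eqref{split} and consider only $\rho\ge N/4$. Put
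$$I(x,\rho)=\int_x^\pi\Bigl(v+\frac{iu'}{2\rho}\Bigr)e^{2i\rho t}dt,\qquad \ell(\rho)=\Im I(0,\rho)+\frac{2\iota u(\pi)-u(\pi)+u(0)}{2\rho}.$$
Integration by parts gives $\ell(n)=\pi b_{2n}/2$. In particular, $|b_{2n}|\le Cr$.

If $r>N$, apply \eqref{betw} and \eqref{crude} at $\rho=(n+\Re\rho_n)/2\ge N/4$. We get $|\Re\Phi_{2n}|\le Cr^2/N$, which suffices. So let $r\le N$.

For $f=\varphi-\rho x$, equation \eqref{pr} becomes
$$f'=-\frac{u'}{2\rho}-\Im\bigl(e^{2if}\partial_xI\bigr)+\frac{v^2}\rho\sin^2\varphi .$$
In particular, $|f'|\le C\chi$, where $\chi=|v|+(|u'|+v^2)/N$, and $\int\chi\le Cr$. Also,
$$-\int_0^\pi e^{2if}\partial_xI\,dx=I(0,\rho)+2i\int_0^\pi If'e^{2if}dx .$$

For $j\in\Lambda$, let $G_j(x)$ be the supremum of $|I|+|\partial_\rho I|$ over $|\rho-j|\le1$, $\rho\ge N/4$, with $G_j=0$ if this set is empty. Plancherel's theorem and the Sobolev inequality in $\rho$ give $\sum_jG_j(x)^2\le Cr^2$, uniformly in $x$. Put $E_j=\int_0^\pi G_j\chi\,dx+r^2/(j+N)$. Then $\|E\|_{l_2}\le Cr^2$ by Minkowski's inequality, and the formulas above yield
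\begin{equation}\label{fine}
|\Theta(\rho)-\pi\rho-\ell(\rho)|\le C(E_j+\omega),\qquad|\rho-j|\le1 .
\end{equation}

Let $U_j=E_j+G_j(0)$, and let $U^*$ be the discrete Hardy--Littlewood maximal function of $U$. Then $\|U^*\|_{l_2}\le C(r+r^2)$. By \eqref{fine}, $|\Theta(\rho)-\pi\rho|\le C(U_j+H/N)$ for $|\rho-j|\le1$.

Put $t=|\Re s_{2n}|$. Apply \eqref{betw} at the points with $t/4\le|\rho-n|\le t/2$, all of which satisfy $\rho\ge n/2$, and average over the corresponding $j$. Together with the formula for $\ell(n)$, this gives
\begin{equation}\label{max}
|\Re s_{2n}|+|b_{2n}|\le C(U_n^*+H/N).
\end{equation}

Suppose the right side of \eqref{max} is at most $1/4$. Then $\la_n>0$ and $\Theta(\rho_n)=\pi n$. Also $|s_{2n}|\le\min(1/4,C(r+r^2))\le Cr$. By \eqref{fine},
$$\pi|\Phi_{2n}|\le|\ell(n)-\ell(\rho_n)|+C(E_n+\omega)\le C\bigl(rG_n(0)+r^2/N+E_n+\omega\bigr),$$
and these indices give the required bound.

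If the right side of \eqref{max} exceeds $1/4$, then $r\ge c$, so $\|U^*\|_{l_2}\le Cr^2$. In this case \eqref{max} gives $|\Re\Phi_{2n}|\le C(U_n^*+\omega)$, because either $H/N\le U_n^*$ or $H/N\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\sigma$ be real. By Lemma \ref{lre} and \eqref{split},
$$|\Re\Phi|_\tau^2\le CR^4+C\sum_NN^{2\tau+1}\min\bigl((h(N)/N)^2,(h(N)/N)^6\bigr).$$
Since $1\le\tau<2$, the last sum is at most $CR^6$ if $R<R_0$, and at most $CK^{2\tau+1}$ if $R\ge R_0$.

The imaginary part of $\Phi$ comes from negative eigenvalues. By Lemma \ref{lgood}, these occur only if $R\ge R_0$. Take a power of two $N\asymp R^{1/(1+\theta)}$. Then $r_N\le CN$, and \eqref{crude} gives $\Theta(N)\le CN$. Hence $\la_n<0$ implies $n\le CN\le CK$. Lemma \ref{lloc} with $\nu=0$ and $\eta=CK$ gives $\sum_{\la_n<0}\la_n^2\le CK^4$. By Cauchy's inequality,
$$|\Im\Phi|_\tau^2\le CK^2R^{(4\theta+1/2)/(1+\theta)}\le C(R^4+K^{2\tau+1}).$$
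Here we used the inequality $2+(4\theta+1/2)/(1+\theta)\le\max(4,4\theta+1)$, which is strict at $\theta=1/2$. This settles the real case.

Apply the real case to $t\sigma$, divide by $t^2$ and let $t\to0$. We get $|S^{(2)}(\sigma)|_\tau\le C\|\sigma\|_\theta^2$ for real $\sigma$, and by polarization for complex $\sigma$.

Now let $\sigma$ be complex. For regular $n$ we have $n+1\ge cR$, and Lemma \ref{lgood} gives
$$|\Phi_{2n}|\le|S_{2n}^{(2)}|+C\Gamma'(n,1)+CR^3n^{2\eps-3}.$$
By \eqref{Y}, the regular indices contribute at most $CR^4+CR^6(1+R)^{2\tau-9/2}$ to $|\Phi|_\tau^2$, which is within the required bound. If $R\ge R_0$, the irregular $n\ge K$ are covered by Lemma \ref{lbad}. For the remaining indices, Lemma \ref{lloc} with $\nu=0$ and $\eta=K$ gives
$$\sum_{n\le K}n^{2\tau}|\Phi_{2n}|^2\le CK^{2\tau-2}K^4.\qedhere$$
\end{proof}

\section{The case $\theta\ge1$}

\begin{Theorem}\label{t4}
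If $\theta\ge1$, then $\|\Phi(\sigma)\|_\tau\le CR^2(1+R)^{\tau-1}$. For real $\sigma$ we have $\|\Phi(\sigma)\|_\tau\le CR^2(1+R)^{\tau-3/2}$.
\end{Theorem}
\begin{proof}
Let $y$ solve $Ly=\rho^2y$ with $y(0)=0$, $y'(0)=1$. For $|\rho|\ge\|\sigma\|_1$, successive approximations give
$$|\rho y(\pi)-\sin\pi\rho|+|y^{[1]}(\pi)-\cos\pi\rho|\le C\|\sigma\|_1|\rho|^{-1}e^{\pi|\Im\rho|}.$$
Suppose $n\ge C_1\|\sigma\|_1$, with $C_1$ large. Apply Rouch\'e's theorem on the circles $|\rho-m|=1/4$ and on the circles $|\rho|=m\pm1/2$ of positive radius, for $m\ge n$. It shows that $\rho_n$ is the only root in the disc $|\rho-n|<1/4$. Hence $s_{2n}(w\sigma)$ is holomorphic and bounded by $1/4$ for $|w|\le n/(C_1\|\sigma\|_1)$. Therefore
\begin{equation}\label{tay}
|S_{2n}^{(p)}|\le\Bigl(\frac{C_1\|\sigma\|_1}n\Bigr)^p,\qquad\Bigl|\Phi_{2n}-\sum_{p=2}^mS_{2n}^{(p)}\Bigr|\le\Bigl(\frac{C_1\|\sigma\|_1}n\Bigr)^{m+1}.
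\end{equation}
The first inequality holds for all $n$, and the second for $n\ge2C_1\|\sigma\|_1$.

For $N\ge1/4$, let $\Pi_N$ be the operator that replaces the coordinates $x_{2n}$, $n\le N$, by zero. We claim that
\begin{equation}\label{cut}
\|\Pi_NS^{(p)}(\sigma)\|_\tau\le C_pN^{\tau+1/2-p}\|\sigma\|_\theta^p,\qquad p\ge2,
\end{equation}
with $C_p$ independent of $N$.

Let $\theta$ be an integer, so that $p\ne\tau+1/2$. If $p>\tau+1/2$, then \eqref{cut} follows from \eqref{tay}. Let $p<\tau+1/2$. By Theorem A, $\Phi$ maps a small ball boundedly into $\hl^{\,\tau}$. Its coordinates are holomorphic there and form a total family of functionals on $\hl^{\,\tau}$, so $\Phi$ is holomorphic. Cauchy's estimates give $\|S^{(p)}(\sigma)\|_\tau\le C_p\|\sigma\|_\theta^p$. The part removed by $\Pi_N$ is estimated by \eqref{tay}, and \eqref{cut} follows.

For noninteger $\theta$, polarize and apply the multilinear interpolation theorem \cite[Theorem 4.4.1]{BL} between the adjacent integers. The exponent of $N$ is affine in $\theta$, so \eqref{cut} holds for all $\theta\ge1$.

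Take $N=\max(1/4,C_2R)$ with $C_2$ large, and fix an integer $m>\tau$. From \eqref{tay} and \eqref{cut},
$$\|\Pi_N\Phi(\sigma)\|_\tau\le C\sum_{p=2}^{m+1}N^{\tau+1/2-p}R^p\le CR^2(1+R)^{\tau-3/2}.$$

Indices $n\le N$ exist only if $R\ge c$. Apply Lemma \ref{lloc} with smoothness index $3/4$, $\nu=0$ and $\eta=CR$. It gives
\begin{equation}\label{low}
\sum_{n\le N}\bigl(|\la_n-n^2|^2+n^2|\Phi_{2n}|^2\bigr)\le CR^4 .
\end{equation}
Hence $\sum_{n\le N}n^{2\tau}|\Phi_{2n}|^2\le CR^{2\tau+2}$, which proves the first assertion.

For real $\sigma$, use \eqref{betw} and \eqref{crude} with $u=\sigma$ and $v=0$. They give $|\Re\Phi_{2n}|\le CR/n$. With $\rho=\sqrt R$ they also show that $\la_n<0$ implies $n\le C\sqrt R$. By \eqref{low} and Cauchy's inequality,
$$\sum_{n\le N}n^{2\tau}|\Phi_{2n}|^2\le CR^{2\tau+1}+CR^{\tau+9/4}\le CR^{2\tau+1}.\qedhere$$
\end{proof}

\section{Lower bounds. End of the proof of the main theorem}

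\begin{Lemma}\label{ldist}
Let $\varkappa\ge0$, let $m$ be an integer with $2m>\varkappa$, and put $\mathcal P=\operatorname{span}\{e^j\}_1^{2m}$. Denote by $\|\cdot\|_{(N)}$ the $l_2$-norm over $N\le k\le4N$. Then
$$\inf_{P\in\mathcal P}\|x-P\|_{(N)}\le CN^{-\varkappa}\|x\|_\varkappa .$$
In particular, suppose that $|x_k|\ge A$ for some $k\in[N,4N]$ and that $\|x\|_{(N)}\le C'A$. If $N\ge N_0(C',m)$, then $\|x\|_\varkappa\ge cAN^\varkappa$. The constants depend on $\varkappa$ and $m$.
\end{Lemma}
\begin{proof}
The inequality is trivial for the index $0$, and follows from the Proposition for the index $2m$. Interpolation gives the general case.

On each parity class, an element $P\in\mathcal P$ is a polynomial of bounded degree in $N/k$. Hence $|P_k|\le CN^{-1/2}\|P\|_{(N)}$ for $N\le k\le4N$. If $P$ is the orthogonal projection of $x$ onto $\mathcal P$, then $|x_k-P_k|\ge A/2$ for large $N$.
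\end{proof}

{\it 1. The quadratic term and assertion {\rm(c)}.} Let $J\ge2$ be an integer. Formulas \eqref{V} and \eqref{S2} give
$$S^{(2)}_{J+1}(\sin Jx)=\frac{J^2}{2(J+1)(2J+1)}>\frac18 .$$
Apply Lemma \ref{lgood} and Theorem \ref{t2} with $\theta=0$. For small $t>0$, uniformly in $J$,
\begin{equation}\label{spike}
|\Phi_{J+1}(t\sin Jx)|\ge t^2/9,\qquad|\Phi(t\sin Jx)|_0\le Ct^2 .
\end{equation}
Letting $J\to\infty$ with $t$ fixed shows that $\Phi$ is not compact for $\theta=0$.

Suppose that $\Phi$ maps a ball of $W_2^\theta$ boundedly into $\hl^{\,\tau'}$. As in Section 4, $S^{(2)}$ is then a bounded quadratic map between these spaces. Lemma \ref{ldist} gives $\|S^{(2)}(\sin Jx)\|_{\tau'}\ge cJ^{\tau'}$ for large $J$, whence $\tau'\le2\theta$. By \eqref{S2}, the coefficient of $w$ in $S^{(2)}_k(\sin x+w\sin Jx)$ equals $\mp1/(2k)$ for $k=J\pm1$ and vanishes for other $k$. Lemma \ref{ldist} then gives $J^{\tau'-1}\le CJ^\theta$, so $\tau'\le\theta+1$. This proves (c).

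\smallskip
{\it 2. The bound $M_\theta^{\rm re}(R)\ge cR^2$.} For bounded $R$ it follows from \eqref{spike} with $J=2$. For $0<\theta\le1$ and arbitrary $R$, take $t=cRJ^{-\theta}$ with $J$ large. Then \eqref{spike} and Lemma \ref{ldist} give $\|\Phi\|_{2\theta}\ge ct^2J^{2\theta}\ge cR^2$.

For $\theta=0$ and large $R$, let $\sigma=g$ on $[\pi-2/g,\pi]$ and $\sigma=0$ elsewhere, where $g=R^2/2$. Test the form of $L_{DN}$ on the function that rises linearly from $0$ to $1$ on this interval and vanishes outside it. We get $\la_{1/2}\le-3g^2/4$, so $|\Phi_1|\ge g/2$.

\smallskip
{\it 3. The bound $M_\theta^{\rm re}(R)\ge cR^{\tau+1/2}$ for large $R$.} Let $\sigma\equiv g$ be a large positive constant. For $L_{DN}$ we have $\Theta(\rho)=\pi\rho+\arctan(g/\rho)$ and $b_{2n}=2g/(\pi n)$. Thus, for $g\le2n\le4g$,
$$\pi\Phi_{2n}=\frac gn-\arctan\frac gn+O(1/g).$$
The function $t-\arctan t$ is not a polynomial. Comparing sums with integrals, we find that the distance from $\Phi$ to $\mathcal P$ in the norm $\|\cdot\|_{(g)}$ is at least $cg^{1/2}$. Lemma \ref{ldist} gives $\|\Phi\|_\tau\ge cg^{\tau+1/2}$.

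Steps 2 and 3 prove the lower bound in (b). They also prove the lower bound in (a) when $\theta<1/2$ or $R$ is bounded.

\smallskip
{\it 4. Complex potentials with $\theta\ge1/2$ and large $R$.} Let $g=|g|e^{i\pi/3}$ with $|g|$ large. For $\theta>1/2$ put $\sigma\equiv g$. For $\theta=1/2$ put
$$\sigma(x)=g\Bigl(\sum_{j=1}^J\frac1j\Bigr)^{-1}\sum_{j=1}^J\frac{\cos j(\pi-x)}j,\qquad J=\lfloor|g|^{1/2}\rfloor .$$
Then $\|\sigma\|_\theta\asymp|g|$ in the first case, and $\|\sigma\|_{1/2}\asymp|g|\ln^{-1/2}|g|$ in the second. In both cases $\sigma(\pi)=g$ and $\max|q|\le|g|^{3/2}$. It suffices to prove that $\|\Phi(\sigma)\|_\tau\ge c|g|^{\tau+1}$.

Let $\la=-\zeta^2$ with $|\zeta-g|\le|g|/100$. The distance from $\la$ to $[0,\infty)$ is at least $c|g|^2$, so $\|(L_D-\la)^{-1}\|\le C|g|^{-2}$. Put
$$y_0=\frac{\sinh\zeta x}{\sinh\zeta\pi},\qquad y=y_0-(L_D-\la)^{-1}qy_0 .$$
Then $Ly=\la y$, $y(0)=0$, $y(\pi)=1$ and $\|y\|_0\le2\|y_0\|_0\le C|g|^{-1/2}$. Therefore
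$$y^{[1]}(\pi)=\zeta\coth\pi\zeta+\int_0^\pi qyy_0\,dx-g=\zeta-g+O(|g|^{1/2}).$$
By Rouch\'e's theorem, $L_{DN}$ has an eigenvalue $\la_n=-g^2(1+o(1))$. It satisfies $\Re\la_n\asymp|g|^2$ and $|\Im\rho_n|\asymp|g|$.

We now locate the index $n$. Apply Lemma \ref{lloc} with $\nu=0$ and $\eta=A|g|$, where $A$ is a large constant; if $\theta\ge1$, use the smoothness index $3/4$. We get
$$\sum_{m\le\eta}|\la_m-m^2|^2\le\eta^4/16.$$
Thus $\Re\la_m>\Re\la_n$ for $m$ close to $\eta$, and so $n<\eta$. Also $n\ge c|g|$. Indeed, otherwise the monotonicity of $\Re\la_m$ would give at least $c|g|$ terms of this sum that exceed $c|g|^4$.

By the Proposition, $|b_{2n}|\le C\|\sigma\|_{1/4}n^{-1/4}=o(|g|)$, so $|\Phi_{2n}|\ge c|g|$. Lemma \ref{lloc} with $4\eta$ in place of $\eta$, applied to both operators, gives $\|\Phi\|_{(2n)}\le C|g|$. Lemma \ref{ldist} now yields $\|\Phi\|_\tau\ge c|g|^{\tau+1}$.

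\smallskip
Together with Theorems \ref{t2}, \ref{t3} and \ref{t4}, this proves the Main Theorem.\qed

\end{document}
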